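\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Vgen}{V_\ZZ^{\mathrm{gen}}}

\begin{document}
\title[A short proof of the equidistribution of shapes]{A Short Proof of the Equidistribution of Shapes of Cubic, Quartic, and Quintic Number Fields}
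\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bhargava and Harron that the shapes of $S_n$-number fields of degree $n=3$, $4$, or $5$ are equidistributed. The proof assumes no counting results for rings or fields. One Lie algebra argument replaces the case-by-case analysis of cusps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A number field $K$ of degree $n$ carries the positive definite quadratic form
\begin{equation}\label{eq:q}
q(x)=\sum_{\sigma:K\to\CC}|\sigma(x)|^2 .
\end{equation}
Projecting the ring of integers $\OO_K$ onto the orthogonal complement of $1$ gives a lattice of rank $n-1$. The class of this lattice up to isometry and scaling is the \emph{shape} of $\OO_K$. It is a point of
$$\cS_{n-1}=\GL_{n-1}(\ZZ)\backslash\GL_{n-1}(\RR)/\GO_{n-1}(\RR),$$
where $g$ stands for the lattice with Gram matrix $gg^t$. Haar measure induces a finite measure $\mu$ on $\cS_{n-1}$, which we normalize to have total mass $1$.

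We call $K$ an \emph{$S_n$-field} if its normal closure has Galois group $S_n$. Terr~\cite{Terr} proved that the shapes of cubic fields are equidistributed, and Bhargava and Harron~\cite{BH} extended this to $S_n$-fields of degrees $4$ and $5$. Hough~\cite{Hough} later obtained quantitative results in degrees $3$ and $4$ using Shintani zeta functions, and Yifrach~\cite{Yif} passed from shapes to grids. Our aim is a simpler proof of the theorem of Bhargava and Harron:

\begin{theorem}\label{thm:main}
Fix $n\in\{3,4,5\}$ and $0\le i\le n/2$. As $K$ runs through the isomorphism classes of $S_n$-fields of degree $n$ with $i$ complex places, in order of absolute discriminant, the shape of $\OO_K$ equidistributes in $(\cS_{n-1},\mu)$.
\end{theorem}

To be explicit, let $W\subseteq\cS_{n-1}$ be measurable with $\mu(\partial W)=0$, and let $N_n^{(i)}(X,W)$ be the number of these fields with absolute discriminant less than $X$ and shape in $W$. We show that
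\begin{equation}\label{eq:goal}
N_n^{(i)}(X,W)=C_{n,i}\,\mu(W)\,X+o(X),
\end{equation}
where $C_{n,i}>0$ does not depend on $W$. Hence $N_n^{(i)}(X,W)/N_n^{(i)}(X,\cS_{n-1})\to\mu(W)$.

Like the proof in \cite{BH}, ours begins with the parametrization of rings of rank $n$ by the orbits of a group $G$ on a vector space $V$ \cite{DF,III,IV}. The proof in \cite{BH} then imports three counting results from \cite{Dav,DH,DD4,DD5}: an asymptotic count of orbits, its refinement with congruence conditions, and a uniform bound for nonmaximal rings. Most of the difficulty lies in these results, which are proved separately in each degree. For $n=5$ they require cutting the cusp of a fundamental domain into more than a hundred regions and checking each one. The later uniform treatment \cite{BSW} relies on the same check.

We use none of these results. Our tool is the fact that the discriminant of $v\in V$ is the Jacobian of the orbit map $g\mapsto gv$. It lets us compare the weights of $V$ with the roots of $G$, which controls the whole cusp at once. Read $p$-adically, it also bounds the number of nonmaximal rings. Equidistribution then follows by dominated convergence, with no volumes to compute. Apart from the algebra of the parametrization, we need only general facts: Siegel sets, $p$-adic change of variables, Hilbert irreducibility, and Ekedahl's sieve. In particular, we reprove that the number of $S_n$-fields grows linearly, though we do not evaluate $C_{n,i}$.

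Several of the ideas have earlier sources. The integral in Section~\ref{sec:count} is a form of Bhargava's averaging method \cite{DD4,DD5} and of Shintani's unfolding \cite{Sh}. The sieve follows the plan of \cite{Geo}, with a volume bound in place of explicit local computations. Estimating the cusp through the supports of vectors goes back to Yukie~\cite{Yuk}, and the piecewise linear functions that result appear in Vemulapalli's work \cite{Vem}. Closest to Section~\ref{sec:weights} is the paper of Finis and Lapid~\cite{FL}. They prove the convergence of prehomogeneous zeta integrals by means of a general nonnegativity property of supports, and our weak inequality (Lemma~\ref{lem:weak}) is a statement of that kind. The step that we believe to be new is the proof that the inequality is strict for $S_n$-fields (Lemma~\ref{lem:strict}). Some Galois hypothesis is needed, since the quartic $D_4$-fields have positive density and their shapes are not equidistributed \cite[\S1]{BH}.

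Section~\ref{sec:prelim} recalls the parametrizations. In Section~\ref{sec:count} we show that shapes equidistribute in any invariant set of generic lattice points that has a positive density, granting one inequality between weights. In Sections~\ref{sec:cong} and~\ref{sec:max} we show that the points giving maximal orders form such a set. The inequality is proved in Section~\ref{sec:weights}, using only Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

For $n=3$, $4$, $5$ respectively, put $r=2$, $3$, $6$, and let $V$ be the space of binary cubic forms, of pairs of ternary quadratic forms, or of quadruples of alternating $5\times5$ matrices. The group $\GL_{n-1}\times\GL_{r-1}$ acts on $V$, and the kernel of the action is a central copy of $\mathbb G_m$. Let $G$ be the quotient and $\fg$ its Lie algebra. Then $G$ is a smooth affine group over $\ZZ$, and
$$G_T=(\GL_{n-1}(T)\times\GL_{r-1}(T))/T^\times$$
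for every field or principal ideal domain $T$. We write its elements as $g=(g_1,g_2)$. Note that
$$d:=\dim V=\dim G=4,\ 12,\ 40 .$$
The \emph{discriminant} $\Delta\in\ZZ[V]$ is homogeneous of the same degree $d$ and is irreducible over $\CC$. It satisfies $\Delta(gv)=\chi(g)^2\Delta(v)$ for a character $\chi$ of $G$ defined over $\ZZ$; see \cite{SK} and \cite[\S3]{BSW}. A vector $v$ is \emph{nondegenerate} if $\Delta(v)\ne0$.

We use the parametrizations of \cite[\S15]{DF} and \cite{III,IV}, together with their versions over fields (\cite{WY}; see also \cite[\S3]{BSW}), in the following form.

\begin{theorem}\label{thm:par}
Let $T$ be $\ZZ$ or a field of characteristic $0$. Each $v\in V_T$ determines a commutative $T$-algebra $R_v$ with a basis $1,\alpha_1,\dots,\alpha_{n-1}$ of discriminant $\Delta(v)$. The structure constants are fixed integer polynomials in $v$, and the isomorphism class of $R_v$ depends only on the $G_T$-orbit of $v$. Moreover:
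\begin{enumerate}
\item[(a)] Let $T$ be a field and let $v,v'\in V_T$ be nondegenerate. The elements $g\in G_T$ with $gv=v'$ correspond bijectively to the isomorphisms $R_{v'}\to R_v$, compatibly with composition and with field embeddings. Modulo $T\cdot1$, the isomorphism attached to $g$ takes the basis $(\alpha'_j)$ to a scalar multiple of $g_1\cdot(\alpha_j)$.
\item[(b)] The stabilizer $G_v\cong S_n$ of a nondegenerate $v\in V_\CC$ preserves no nonzero proper subspace of $\CC^{n-1}$ or of $\CC^{r-1}$.
\item[(c)] For each number field $K$ of degree $n$, the $v\in V_\ZZ$ with $R_v\cong\OO_K$ form exactly one $G_\ZZ$-orbit.
\end{enumerate}
\end{theorem}

Up to scalars and duality, the two representations in (b) are $R_v/\CC$ and the corresponding quotient of the resolvent algebra $\CC^r$. They are irreducible because $S_n$ permutes the $n$, respectively $r$, primitive idempotents doubly transitively.

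We call $v\in V_\QQ$ \emph{generic} if the $\QQ$-algebra $R_v$ is an $S_n$-field, and we write $\Vgen$ for the set of generic vectors in $V_\ZZ$. An $S_n$-field has no nontrivial automorphism, so $\Gamma:=G_\ZZ$ acts freely on $\Vgen$.

The following identity is well known (see \cite{GMS} for the general context).

\begin{lemma}\label{lem:jac}
In integral bases of $\fg$ and $V$, the linear map $\fg\to V$, $\xi\mapsto\xi v$, has determinant $c\,\Delta(v)$ for a constant $c\in\QQ^\times$.
\end{lemma}

\begin{proof}
The determinant is a form of degree $d$ in $v$ with integer coefficients. It is nonzero at every nondegenerate $v\in V_\CC$, because the stabilizer of $v$ is finite. So each of its irreducible factors divides $\Delta$, which is irreducible of degree $d$.
\end{proof}

Finally we describe shapes. We have $G_\RR=\RR_{>0}\times H$, where $\RR_{>0}$ acts by scaling and $H$ is the image of the pairs of matrices with determinants $\pm1$. The group $H$ preserves $\Delta$ and Lebesgue measure on $V_\RR$. It contains $\Gamma$ as a lattice, and we normalize its Haar measure so that $\Gamma\backslash H$ has volume $1$. By Theorem~\ref{thm:par} and Lemma~\ref{lem:jac}, the set
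$$V^{(i)}=\{v\in V_\RR: R_v\cong\RR^{n-2i}\times\CC^i\}$$
is a single open $G_\RR$-orbit with finite stabilizers.

For $v\in V^{(i)}$, formula \eqref{eq:q} defines a positive definite form on $R_v$. Let $q_v$ be the Gram matrix of the projections of $\alpha_1,\dots,\alpha_{n-1}$ orthogonal to $1$, and let $\sh(v)\in\cS_{n-1}$ be its class. If $v\in V_\ZZ$ has ring $\OO_K$, then $\sh(v)$ is the shape of $\OO_K$. By Theorem~\ref{thm:par}(a), $q_{gv}$ is a positive multiple of $g_1q_vg_1^t$. Thus $\sh$ is continuous and is invariant under $\Gamma$ and under scaling. Also, $h\mapsto h_1$ carries the Haar probability measure on $\Gamma\backslash H$ to that on $\PGL_{n-1}(\ZZ)\backslash\PGL_{n-1}(\RR)$, and the latter is invariant under right translation. Therefore
\begin{equation}\label{eq:push}
\int_{\Gamma\backslash H}1_W(\sh(hv))\,dh=\mu(W)
\end{equation}
for every $v\in V^{(i)}$ and every measurable $W$. By Fubini's theorem, it follows that the preimage under $\sh$ of a $\mu$-null set has Lebesgue measure $0$.

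\section{Counting}\label{sec:count}

Let $\fa\subset\fg_\RR$ be the image of the pairs of real diagonal matrices. An element $\tau\in\fa$ acts diagonally on $V$ in the standard coordinates, and it acts diagonally on $\fg$ by the adjoint action. The eigenvalues are linear functions of $\tau$. For $M=V$ or $\fg$, let $M_{\ge s}$ be the sum of the eigenspaces of $\tau$ with eigenvalue at least $s$. Let $\ell_M(\tau)$ be the sum of the absolute values of the negative eigenvalues of $\tau$ on $M$, counted with multiplicity.

All that we need to know about the cusp is the following inequality, which is proved in Section~\ref{sec:weights}.

\begin{theorem}\label{thm:weights}
There is a constant $0<\theta<1$ such that $\ell_V(\tau)\le\theta\,\ell_\fg(\tau)$ for every $\tau\in\fa$ for which $V_{\ge0}$ contains a generic vector.
\end{theorem}

It provides us with a dominating function.

\begin{proposition}\label{prop:dom}
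For every bounded open set $B\subset V_\RR$, the function
$$F_B(h)=\sup_{\lambda>0}\ \lambda^{-d}\,\#(\Vgen\cap\lambda hB)$$
is integrable on $\Gamma\backslash H$.
\end{proposition}

\begin{proof}
The function is $\Gamma$-invariant and lower semicontinuous. By reduction theory \cite[\S1]{Bor}, $\Gamma\backslash H$ is covered by a Siegel set. This consists of the elements $h=ua\kappa$ where, in each of the two factors, $u$ is upper unipotent with bounded entries, $\kappa$ is orthogonal, and $a$ is positive diagonal with determinant $1$ and $a_j/a_{j+1}\ge\sqrt3/2$. In these coordinates Haar measure is a multiple of $\delta(a)^{-1}\,du\,d^\times\!a\,d\kappa$, where $\delta(a)=\prod_{j<k}a_j/a_k$, the product being taken over both factors.

On the Siegel set $a^{-1}ua$ is bounded. Hence $\lambda hB\subset C\lambda a\,[-1,1]^d$ for a constant $C=C(B)$. Write $C\lambda a=e^\tau$ with $\tau\in\fa$, and let $w_1,\dots,w_d$ be the eigenvalues of $\tau$ on $V$, so that $\prod e^{w_j}=(C\lambda)^d$. An integer point of the box $e^\tau[-1,1]^d$ has $j$th coordinate $0$ whenever $w_j<0$. So all the integer points of this box lie in $V_{\ge0}$, and their number is at most
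$$3^d\prod_{w_j\ge0}e^{w_j}=(3C\lambda)^d\,e^{\ell_V(\tau)}.$$
If one of them is generic, then $\ell_V(\tau)\le\theta\,\ell_\fg(\tau)$ by Theorem~\ref{thm:weights}. Moreover
$$e^{\ell_\fg(\tau)}=\prod_{j<k}\max(a_j/a_k,\,a_k/a_j)\ll\delta(a).$$
Thus $F_B(h)\ll\delta(a)^\theta$. The integral $\int\delta(a)^{\theta-1}\,d^\times\!a$ over the Siegel set converges, since $\delta(a)$ is a product of positive powers of all the coordinates $a_j/a_{j+1}$.
\end{proof}

We say that $S\subset V_\ZZ$ has \emph{density} $\rho$ if $\lambda^{-d}\,\#(S\cap\lambda B)\to\rho\vol(B)$ as $\lambda\to\infty$, for every box $B\subset V_\RR$. In that case, approximation by step functions gives
\begin{equation}\label{eq:riemann}
\lambda^{-d}\sum_{v\in S}\phi(v/\lambda)\longrightarrow\rho\int_{V_\RR}\phi(v)\,dv
\end{equation}
for every Riemann integrable $\phi$, that is, every $\phi$ that is bounded, has bounded support, and is continuous almost everywhere.

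For a $\Gamma$-invariant set $S\subset\Vgen$, let $N^{(i)}(S;X,W)$ be the number of $\Gamma$-orbits of vectors $v\in S\cap V^{(i)}$ with $|\Delta(v)|<X$ and $\sh(v)\in W$.

\begin{theorem}\label{thm:count}
There is a constant $b_{n,i}>0$ with the following property. If $S\subset\Vgen$ is $\Gamma$-invariant and has density $\rho$, and if $\mu(\partial W)=0$, then
$$N^{(i)}(S;X,W)=\rho\,b_{n,i}\,\mu(W)\,X+o(X).$$
\end{theorem}

\begin{proof}
The set $\{v\in V^{(i)}:|\Delta(v)|=1\}$ is one $H$-orbit with finite stabilizers. Choose a continuous, compactly supported function $\psi\ge0$ on it such that $\int_H\psi(h^{-1}v)\,dh=1$ for one, and hence every, $v$ in the orbit. Extend $\psi$ to $V_\RR$ by setting $\psi(tv)=\psi(v)$ for $0<t<1$, and redefine it to be $0$ at all points not of this form. Put $\lambda=X^{1/d}$. Then $\int_H\psi(h^{-1}v/\lambda)\,dh$ is the indicator function of $\{v\in V^{(i)}:|\Delta(v)|<X\}$.

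Let $f$ be the indicator function of $\{v\in V^{(i)}:\sh(v)\in W\}$. Since $f$ is $\Gamma$-invariant and $\Gamma$ acts freely on $S$, unfolding gives
$$N^{(i)}(S;X,W)=\sum_{v\in\Gamma\backslash S}f(v)\int_H\psi(h^{-1}v/\lambda)\,dh
=\int_{\Gamma\backslash H}\sum_{v\in S}f(v)\,\psi(h^{-1}v/\lambda)\,dh .$$
Divide by $X=\lambda^d$. The last integrand is then at most $(\sup\psi)F_B(h)$, where $B$ is an open ball containing the support of $\psi$. For fixed $h$, the function $v\mapsto f(v)\psi(h^{-1}v)$ is Riemann integrable, since it is continuous outside the null set where $|\Delta(v)|\in\{0,1\}$ or $\sh(v)\in\partial W$. Also $f(v)=f(v/\lambda)$. So \eqref{eq:riemann}, Proposition~\ref{prop:dom}, and dominated convergence give
\begin{align*}
\lim_{X\to\infty}\frac{N^{(i)}(S;X,W)}{X}
&=\rho\int_{\Gamma\backslash H}\int_{V_\RR}f(v)\,\psi(h^{-1}v)\,dv\,dh\\
&=\rho\int_{V_\RR}\psi(v)\int_{\Gamma\backslash H}f(hv)\,dh\,dv .
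\end{align*}
By \eqref{eq:push}, this equals $\rho\,b_{n,i}\,\mu(W)$ with $b_{n,i}=\int\psi>0$.
\end{proof}

\section{Congruence conditions}\label{sec:cong}

Let $U$ be the set of $v\in\Vgen$ for which $R_v$ is a maximal order. In view of Theorem~\ref{thm:count}, we must show that $U$ has a positive density. We first impose maximality at finitely many primes.

\begin{lemma}\label{lem:hilbert}
The set $\Vgen$ has density $1$. For all $X>0$, it contains $O(X)$ orbits of $\Gamma$ with $|\Delta|<X$.
\end{lemma}

\begin{proof}
We use Hilbert's irreducibility theorem in its density form \cite[\S\S3.3--3.4]{Ser}: if a monic polynomial over $\ZZ[x_1,\dots,x_d]$ has Galois group $S_n$ over $\QQ(x_1,\dots,x_d)$, then so do its specializations at all points of $\ZZ^d$ outside a set of density $0$.

Apply this to the characteristic polynomial of $\alpha_1\in R_v$, whose coefficients are integer polynomials in $v$. An $S_n$-field is generated by each of its irrational elements, so the specialization at $v$ has group $S_n$ exactly when $v$ is generic. Generic vectors exist by Theorem~\ref{thm:par}(c), and therefore the group over $\QQ(V)$ is $S_n$. This proves the first claim. The second follows from Theorem~\ref{thm:count} with $W=\cS_{n-1}$, as there are no orbits to count when $X\le1$.
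\end{proof}

For a prime $p$, let $U_p$ be the set of $v\in V_\ZZ$ such that $\fm/\fm^2$ has dimension $1$ over $R_v/\fm$ for every maximal ideal $\fm$ of $R_v$ containing $p$. When $R_v$ is an order in a field $K$, this says that $p\nmid[\OO_K:R_v]$. Since $p^2\in\fm^2$, the condition depends only on $R_v/p^2R_v$, and hence only on $v$ modulo $p^2$. The set $U_p$ is nonempty by Theorem~\ref{thm:par}(c), so it has a density $\rho_p>0$. By the Chinese remainder theorem and Lemma~\ref{lem:hilbert}, for every finite set $\Sigma$ of primes,
\begin{equation}\label{eq:crt}
\Vgen\cap\bigcap_{p\in\Sigma}U_p\quad\text{has density}\quad\prod_{p\in\Sigma}\rho_p .
\end{equation}

\section{Maximality}\label{sec:max}

To pass to all primes, we separate the vectors outside $U_p$ according to whether the gradient $\nabla\Delta$ vanishes modulo $p$. Put
$$\cN_p=\{v\in\Vgen:\ v\notin U_p,\ \ \nabla\Delta(v)\not\equiv0\bmod p\}.$$

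\begin{lemma}\label{lem:tail}
The number of $\Gamma$-orbits in $\cN_p$ with $|\Delta|<X$ is $O(X/p^2)$, uniformly in $p$.
\end{lemma}

\begin{proof}
Let $v\in\cN_p$ and $K=R_v\otimes\QQ$, and let $p^k$ be the exact power of $p$ dividing $[\OO_K:R_v]$. Thus $k\ge1$. By Theorem~\ref{thm:par}, $v=g_0v_K$ with $g_0\in G_\QQ$, where $v_K\in V_\ZZ$ has ring $\OO_K$. Comparing discriminants gives $|\chi(g_0)|=[\OO_K:R_v]$. Using Smith normal form, write $g_0=gg'$ with $g\in G_{\ZZ[1/p]}$ and $g'\in G_{\ZZ_{(p)}}$. Then $\chi(g)=\pm p^k$. The vector
$$v'=g^{-1}v=g'v_K$$
is integral both away from $p$ and at $p$. It is generic, and $\Delta(v')=\Delta(v)/p^{2k}$. By Lemma~\ref{lem:hilbert}, there are $O(X/p^{2k})$ possibilities for its orbit. Since $\sum_{k\ge1}p^{-2k}\ll p^{-2}$, it suffices to show that for fixed $v'$ and $k$ there are $O(1)$ possibilities for the coset $\Gamma g$.

Let $p^m$ be the exact power of $p$ dividing $p^{2k}\Delta(v')$. Then $gv'$ lies in the $G_{\ZZ_p}$-invariant set
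$$\Omega=\{w\in V_{\ZZ_p}:\ |\Delta(w)|_p=p^{-m},\ \ \nabla\Delta(w)\not\equiv0\bmod p\}.$$
We claim that $\vol(\Omega)\le d^2p^{-m}$. Indeed, at each point of $\Omega$ one of the $d$ partial derivatives of $\Delta$ is a unit. When the other coordinates are fixed, $\Delta$ has at most $d$ simple roots modulo $p$ in the remaining coordinate, and each lifts to just one root modulo $p^m$.

Give $G_{\QQ_p}$ the Haar measure of the right-invariant volume form defined by an integral basis of $\fg$. Let $\widetilde\Omega=\{x\in G_{\QQ_p}:xv'\in\Omega\}$. The map $x\mapsto xv'$ is at most $n!$-to-one by Theorem~\ref{thm:par}(a), and its Jacobian at $x$ is $c\,\Delta(xv')$ by Lemma~\ref{lem:jac}. Changing variables, we obtain
$$|c|_p\,p^{-m}\vol(\widetilde\Omega)\le n!\,\vol(\Omega)\le n!\,d^2p^{-m}.$$
As $c$ is a fixed nonzero rational number, $\vol(\widetilde\Omega)=O(1)$ uniformly in $p$, $k$, and $v'$.

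Now $\widetilde\Omega$ is a union of cosets $G_{\ZZ_p}x$. Each has volume $p^{-d}\,\#G_{\FF_p}$ \cite[\S2.2]{Weil}, and this is at least $2^{-8}$, being a product of at most eight factors $1-p^{-j}$. So there are $O(1)$ such cosets. Each contains at most one coset $\Gamma g$ with $g\in G_{\ZZ[1/p]}$, because $G_{\ZZ[1/p]}\cap G_{\ZZ_p}=\Gamma$.
\end{proof}

The remaining vectors are handled by Ekedahl's sieve (\cite{Ek}; see also \cite[\S3.2]{Geo}). It states that if the common complex zeros of $f_1,\dots,f_m\in\ZZ[x_1,\dots,x_d]$ have codimension at least $2$, then for every box $B$,
\begin{equation}\label{eq:ek}
\lim_{Y\to\infty}\limsup_{\lambda\to\infty}\ \lambda^{-d}\,\#\{v\in\ZZ^d\cap\lambda B:\text{ some prime $p>Y$ divides every $f_j(v)$}\}=0 .
\end{equation}
This applies to the partial derivatives of $\Delta$. Indeed, by Euler's identity their common zeros form the singular locus of the irreducible hypersurface $\Delta=0$.

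\begin{theorem}\label{thm:density}
The set $U$ has density $\prod_p\rho_p$, and this product is positive.
\end{theorem}

\begin{proof}
The set $\{\Delta=0\}$ is closed and has measure $0$, so it is enough to consider compact boxes $B$, of positive volume, that avoid it. The discrete group $\Gamma$ acts properly on each $V^{(i)}$, since the stabilizers in $G_\RR$ are finite. Hence $\gamma B$ meets $B$ for only finitely many $\gamma\in\Gamma$, and each $\Gamma$-orbit meets $\lambda B$ in $O_B(1)$ points. Lemma~\ref{lem:tail} therefore gives $\#(\cN_p\cap\lambda B)=O_B(\lambda^d/p^2)$. Summing over $p>Y$ and using \eqref{eq:ek}, we find that
$$\epsilon_Y:=\limsup_{\lambda\to\infty}\frac{\#\{v\in\Vgen\cap\lambda B:\ v\notin U_p\text{ for some }p>Y\}}{\vol(\lambda B)}$$
tends to $0$ as $Y\to\infty$.

By \eqref{eq:crt}, every limit point of $\#(U\cap\lambda B)/\vol(\lambda B)$ lies within $\epsilon_Y$ of $\prod_{p\le Y}\rho_p$. Letting $Y\to\infty$ gives the density. By \eqref{eq:crt} again, $1-\prod_{Y<p\le Y'}\rho_p\le\epsilon_Y$ for all $Y'>Y$. Thus $\prod_{p>Y}\rho_p\ge1-\epsilon_Y>0$ for large $Y$. Since every $\rho_p$ is positive, so is the full product.
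\end{proof}

Theorem~\ref{thm:par}(c) gives $N_n^{(i)}(X,W)=N^{(i)}(U;X,W)$. So Theorems~\ref{thm:count} and~\ref{thm:density} prove \eqref{eq:goal}, with $C_{n,i}=b_{n,i}\prod_p\rho_p$. To finish the proof of Theorem~\ref{thm:main}, only Theorem~\ref{thm:weights} remains.

\section[Comparison of weights]{Comparison of weights: Proof of Theorem~\ref{thm:weights}}\label{sec:weights}

In the next two lemmas, $\tau\in\fa$ is fixed and $v$ is a generic vector in $V_{\ge0}$. All spaces and groups are taken over $\CC$.

\begin{lemma}\label{lem:weak}
We have $\ell_V(\tau)\le\ell_\fg(\tau)$. If equality holds, then $\dim V_{\ge0}=\dim\fg_{\ge0}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:jac}, the map $\xi\mapsto\xi v$ is an isomorphism $\fg\to V$. It sends $\fg_{\ge s}$ into $V_{\ge s}$, because eigenvalues add. Hence $\dim(V/V_{\ge s})\le\dim(\fg/\fg_{\ge s})$ for every $s$. The inequality follows, since
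$$\ell_M(\tau)=\int_{-\infty}^0\dim(M/M_{\ge s})\,ds .$$
In the case of equality, the two integrands agree for almost all $s<0$. For $s<0$ close to $0$ we have $M_{\ge s}=M_{\ge0}$, which gives the second claim.
\end{proof}

\begin{lemma}\label{lem:strict}
If $\ell_\fg(\tau)>0$, then $\ell_V(\tau)<\ell_\fg(\tau)$.
\end{lemma}

\begin{proof}
Suppose that $\ell_V(\tau)=\ell_\fg(\tau)>0$. Put $L=V_{\ge0}$ and $\fp=\fg_{\ge0}$, and let $P\subset G$ be the connected subgroup with Lie algebra $\fp$. After reordering coordinates, $P$ consists of pairs of block triangular matrices. It is defined over $\QQ$ and preserves $L$. Since $\fp\ne\fg$, it also preserves a nonzero proper subspace of $\CC^{n-1}$ or of $\CC^{r-1}$. By Lemma~\ref{lem:weak}, $\dim P=\dim L$. We will show that $\Delta$ is a square near one of its zeros, which is impossible.

\smallskip\noindent\emph{Step 1: the restriction of $\Delta$ to $L$ is a square.}
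By Theorem~\ref{thm:par}(a), the stabilizer $G_v\subset G_{\overline\QQ}$ is the permutation group of the $n$ embeddings $R_v\to\overline\QQ$. The Galois group of $\QQ$ acts on $G_v$ by conjugation through its action on these embeddings. As $v$ is generic, every inner automorphism of $G_v\cong S_n$ arises in this way. The subgroup $P\cap G_v$ is Galois-stable, so it is normal in $G_v$. It is proper by Theorem~\ref{thm:par}(b). It therefore lies in the commutator subgroup $A_n$, on which $\chi$ is trivial.

It follows that $Q(gv)=\chi(g)$, for $g\in P$, defines a regular function $Q$ on the orbit $Pv\cong P/(P\cap G_v)$. This orbit is open in $L$, because $\dim P=\dim L$, and on it $\Delta=\Delta(v)\,Q^2$. A rational function whose square is a polynomial is itself a polynomial. So $\Delta|_L$ is the square of a polynomial with complex coefficients.

\smallskip\noindent\emph{Step 2: there is a vector $v_0\in L$ with $\Delta(v_0)=0$ and $\fg v_0+L=V$.}
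Since $v\in V_{\ge0}$, the limit $v_0=\lim_{t\to-\infty}e^{t\tau}v$ exists in $L$, and $\tau v_0=0$. As $\tau\ne0$, Lemma~\ref{lem:jac} gives $\Delta(v_0)=0$.

For $w\in L$, the map $\xi\mapsto\xi w$ induces a map $\fg/\fp\to V/L$ between spaces of equal dimension. Let $D(w)$ be its determinant in fixed bases. Then $D(v)\ne0$, because $\fg v=V$. Now $e^{t\tau}$ has determinant $e^{-t\ell_V(\tau)}$ on $V/L$, while $\Ad(e^{-t\tau})$ has determinant $e^{t\ell_\fg(\tau)}$ on $\fg/\fp$. The identity $\xi e^{t\tau}v=e^{t\tau}(\Ad(e^{-t\tau})\xi)v$ therefore gives
$$D(e^{t\tau}v)=e^{t(\ell_\fg(\tau)-\ell_V(\tau))}D(v)=D(v).$$
Letting $t\to-\infty$, we get $D(v_0)\ne0$, that is, $\fg v_0+L=V$.

\smallskip\noindent\emph{Step 3: the contradiction.}
By Step 2, the map $G\times L\to V$, $(g,w)\mapsto gw$, is a submersion at $(1,v_0)$. It thus has a holomorphic section $x\mapsto(g(x),w(x))$ on a neighborhood of $v_0$ in $V$. On this neighborhood,
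$$\Delta(x)=\chi(g(x))^2\,\Delta(w(x))$$
is the square of a holomorphic function, by Step 1. Hence $\nabla\Delta$ vanishes at every zero of $\Delta$ near $v_0$. But $\Delta$ is irreducible, so the points with $\nabla\Delta\ne0$ are dense, for the usual topology, in the hypersurface $\Delta=0$. Since $v_0$ lies on this hypersurface, we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Partition $\fa$ into finitely many cones according to the signs ($+$, $0$, or $-$) of the eigenvalues of $\tau$ on $V$ and on $\fg$. On each cone the space $V_{\ge0}$ is constant. On the closure of the cone, $V_{\ge0}$ can only become larger, and $\ell_V$ and $\ell_\fg$ are linear.

The $\tau$ for which $V_{\ge0}$ contains a generic vector therefore form a finite union of closed polyhedral cones, on each of which $\ell_V$ and $\ell_\fg$ are linear. Choose finitely many generators for each of these cones. By Lemmas~\ref{lem:weak} and~\ref{lem:strict}, at each generator either $\ell_V=\ell_\fg=0$ or $\ell_V<\ell_\fg$. So some $\theta\in(0,1)$ satisfies $\ell_V\le\theta\,\ell_\fg$ at all the generators, and hence on all the cones.
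\end{proof}

\end{document}
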